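\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=16cm,height=23cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Disjoint strict singularity of Musielak--Orlicz inclusions]{An exact formula for the disjoint strict singularity of inclusions between Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez, Ruiz and Sanchiz characterized the disjointly strictly singular (DSS) inclusions between variable Lebesgue spaces over atomless measures. We solve this problem for all pairs of Musielak--Orlicz spaces over all $\sigma$-finite measures, with no growth condition, and in quantitative form. The best lower bound of the inclusion on the span of a disjoint sequence is given exactly by a pointwise inequality between averages of dilations of the two Musielak--Orlicz functions. It also equals the limit of the corresponding finite-dimensional quantities, so every DSS inclusion is uniformly DSS. For weighted variable Lebesgue spaces we compute this number in closed form and, in the atomless case, determine the finite-dimensional quantities within a factor $2$. We also answer the question of Hern\'andez, Ruiz and Sanchiz on log-H\"older exponents on bounded open subsets of $\mathbb R^n$.
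\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. We identify each atom with a point and write $\Omega_c$ for the atomless part. Put $m(\omega)=\mu(\{\omega\})$ if $\omega$ is an atom, and $m=0$ on $\Omega_c$. We use the conventions $0\cdot\infty=0$ and $\sup\emptyset=0$.

A \emph{Musielak--Orlicz function} is a map $\Phi:\Omega\times[0,\infty)\to[0,\infty]$ that is measurable in the first variable, convex and left-continuous in the second, and satisfies $\Phi(\omega,0)=\Phi(\omega,0+)=0$ and $\Phi(\omega,u)\to\infty$ as $u\to\infty$. Put
\[
\rho_\Phi(f)=\int_\Omega\Phi(\omega,|f(\omega)|)\,d\mu,\qquad
\|f\|_\Phi=\inf\{r>0:\rho_\Phi(f/r)\le1\},
\]
and $L^\Phi=\{f:\|f\|_\Phi<\infty\}$; see \cite{DHHR,M}. Orlicz spaces correspond to $\Phi$ independent of $\omega$. The variable Lebesgue space $L^{p(\cdot)}$ corresponds to $\Phi(\omega,u)=u^{p(\omega)}$.

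Throughout, $\Phi$ and $\Psi$ are Musielak--Orlicz functions for which the inclusion $J:L^\Phi\to L^\Psi$ holds and is bounded. For $n\in\mathbb N\cup\{\infty\}$, let $b_n(J)$ be the supremum of the $c\ge0$ for which there are $n$ pairwise disjoint nonzero functions in $L^\Phi$ such that
\[
\|f\|_\Psi\ge c\|f\|_\Phi\quad\text{for all $f$ in their linear span.}
\]
These are the disjoint analogues of the Bernstein numbers, and $b_1\ge b_2\ge\dots\ge b_\infty$. The inclusion is \emph{disjointly strictly singular} (DSS) if $b_\infty(J)=0$. We call it \emph{uniformly DSS} if $b_n(J)\to0$; compare the super DSS operators of \cite{FHR}. For general Banach lattices the second property is strictly stronger. For example, the inclusion $(\bigoplus_n\ell_2^n)_{\ell_1}\to\ell_2$ has $b_n=1$ for all finite $n$, and it is DSS because its domain has the Schur property.

We also use the quantities
\[
\alpha(J)=\sup_{\chi_{A_k}\to0\text{ a.e.}}\ \limsup_k\sup_{\|f\|_\Phi\le1}\|f\chi_{A_k}\|_\Psi,
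\qquad
\beta(J)=\sup_{\substack{(f_k)\text{ disjoint}\\ \|f_k\|_\Phi\le1}}\limsup_k\|f_k\|_\Psi .
\]
The inclusion is \emph{$L$-weakly compact} (or almost compact) if $\alpha(J)=0$, and \emph{$M$-weakly compact} if $\beta(J)=0$. Clearly $b_\infty\le\beta\le\alpha$.

\subsection{Previous results}
Let $\mu$ be finite and atomless, let $1\le q(\cdot)<p(\cdot)<\infty$, and put $d=1/q-1/p$. The main theorem of Hern\'andez, Ruiz and Sanchiz \cite[Section 4]{HRS} concerns the inclusion $L^{p(\cdot)}\to L^{q(\cdot)}$. It states that the DSS property, $L$-weak compactness and $M$-weak compactness are equivalent to each other and to each of the conditions
\begin{equation}\label{eq:HRS}
\int_\Omega a^{1/d}\,d\mu<\infty\ \text{ for all }a>1,
\qquad\qquad
\lim_{x\to\mu(\Omega)^-}(\mu(\Omega)-x)^{d^*(x)}=0 .
\end{equation}
Here $d^*$ is the decreasing rearrangement of $d$. This extends the almost compactness criterion of Edmunds, Gogatishvili and Nekvinda \cite{EGN} for bounded exponents. It is also shown in \cite{HRS} that no inclusion between variable Lebesgue spaces over an infinite atomless measure is DSS. For the counting measure, Lang and Nekvinda \cite{LN} and, independently, Sanchiz \cite{S} characterized the strictly singular inclusions $\ell_{p_n}\to\ell_{q_n}$. The paper \cite{LN} also treats finite strict singularity and exponents below $1$.

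For Orlicz spaces the known criteria compare finite positive combinations of dilations of the two Orlicz functions. They are due to Kalton \cite[Section 5]{K} for sequence spaces, and to Hern\'andez and Rodr\'iguez-Salinas \cite[Proposition 3.2]{HR} for finite atomless measures under the $\Delta_2$-condition. Further criteria for Orlicz function spaces are in \cite{GHR}. To my knowledge, no criterion was known for general Musielak--Orlicz spaces.

\subsection{New results}
Let $\cN$ be the set of finitely supported probability measures $\nu$ on $(0,1]$ with $\nu(\{1\})>0$. For $\nu\in\cN$ put
\[
\Phi_\nu(\omega,u)=\int\Phi(\omega,tu)\,d\nu(t).
\]

\begin{defn}\label{def:adm}
A number $\lambda>0$ is \emph{admissible on} a measurable set $E$ if there are $\nu\in\cN$, $0\le h\in L^1(\mu)$, $\eta>0$ and a finite set $F$ of atoms such that, for a.e.\ $\omega\in E\setminus F$,
\begin{equation}\label{eq:adm}
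\Psi_\nu(\omega,u/\lambda)\le\Phi_\nu(\omega,u)+h(\omega)
\qquad\text{for all $u\ge0$ with } m(\omega)\Phi(\omega,u)\le\eta .
\end{equation}
Let $\kappa(\Phi,\Psi)$ be the infimum of the numbers that are admissible on $\Omega$.
\end{defn}

If $\mu$ is atomless, then $\eta$ and $F$ play no role and \eqref{eq:adm} is required for all $u\ge0$.

\begin{mainthm}\label{A}
For every $\sigma$-finite measure and every bounded inclusion $J:L^\Phi\to L^\Psi$,
\[
b_\infty(J)=\lim_{n\to\infty}b_n(J)=\kappa(\Phi,\Psi).
\]
In particular, the following are equivalent:
\begin{enumerate}
\item $J$ is DSS;
\item $J$ is uniformly DSS;
\item every $\lambda>0$ is admissible on $\Omega$.
\end{enumerate}
If $\mu$ is purely atomic, they are also equivalent to the strict singularity of $J$.
\end{mainthm}

No $\Delta_2$-condition, separability or local integrability is assumed, and $\Phi$ and $\Psi$ may take the value $\infty$.

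For variable exponents we evaluate $\kappa$. Let $p,q:\Omega\to[1,\infty]$ and $w:\Omega\to(0,\infty)$ be measurable. We set $u^\infty=0$ for $0\le u\le1$ and $u^\infty=\infty$ for $u>1$, and take
\begin{equation}\label{eq:var}
\Phi(\omega,u)=u^{p(\omega)},\qquad \Psi(\omega,u)=(w(\omega)u)^{q(\omega)}.
\end{equation}
Up to an isometry, $J$ is then multiplication by $w$ from $L^{p(\cdot)}$ to $L^{q(\cdot)}$. Put
\[
d=\frac1q-\frac1p,\qquad P=\{d>0\}\cup(\Omega_c\cap\{d=0\}),\qquad s=\frac1d\in[1,\infty]\ \text{ on }P,
\]
and define
\[
\theta=\inf\Big\{\lambda>0:\int_P(w/\lambda)^s\,d\mu<\infty\Big\},\qquad
\tau=\sup_{(\omega_k)}\limsup_k\, w(\omega_k)\,m(\omega_k)^{d(\omega_k)} .
\]
The supremum runs over all sequences of distinct atoms with $0\ge d(\omega_k)\to0$.

\begin{mainthm}\label{B}
Let $\Phi,\Psi$ be as in \eqref{eq:var}, with $J$ bounded.
\begin{enumerate}
\item For every $\sigma$-finite measure, $b_\infty(J)=\lim_n b_n(J)=\max\{\theta,\tau\}$.
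\item If $\mu$ is atomless, then $\alpha(J)=\beta(J)=b_\infty(J)=\theta$. Moreover, for every $n\in\mathbb N$,
\[
\lambda_n\le b_n(J)\le2\lambda_n,\qquad\text{where }\ \lambda_n=\inf\Big\{\lambda>0:\int_P(w/\lambda)^s\,d\mu\le n\Big\}.
\]
\item If $\mu$ is finite and atomless, $w=1$ and $q<p$ a.e., then
\[
\theta=\limsup_{x\to\mu(\Omega)^-}(\mu(\Omega)-x)^{d^*(x)} .
\]
\end{enumerate}
\end{mainthm}

Thus the quantities that were shown in \cite{HRS} to vanish together are in fact equal. The criteria \eqref{eq:HRS} are the case $\theta=0$. If $w=1$ and $\mu$ is infinite and atomless, then $\theta\ge1$, which gives the infinite measure theorem of \cite{HRS}. If $w=1$ and $\mu$ is the counting measure, then $\theta=\tau=0$ means $\liminf_n(1/p_n-1/q_n)>0$, which is the strict singularity criterion of \cite{LN,S}.

The next result shows that almost compactness corresponds to using only $\nu=\delta_1$ in \eqref{eq:adm}. It also extends the equivalence found in \cite{HRS} beyond variable exponents.

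\begin{mainthm}\label{C}
Let $\mu$ be atomless. Let $\kappa_1$ be the infimum of the $\lambda>0$ for which there is $0\le h\in L^1(\mu)$ with $\Psi(\omega,u/\lambda)\le\Phi(\omega,u)+h(\omega)$ for a.e.\ $\omega$ and all $u\ge0$. Then $\alpha(J)=\beta(J)=\kappa_1$.

Suppose in addition that there are $L\ge1$ and $r:\Omega\to[1,\infty)$ such that
\begin{equation}\label{eq:sep}
\Phi(\omega,tu)\le Lt^{r(\omega)}\Phi(\omega,u),\qquad t^{r(\omega)}\Psi(\omega,u)\le L\Psi(\omega,tu)
\end{equation}
for a.e.\ $\omega$, all $u\ge0$ and all $0<t\le1$. Then $b_\infty(J)\le\alpha(J)\le L^2b_\infty(J)$. In particular, $J$ is then DSS if and only if it is $L$-weakly compact.
\end{mainthm}

For example, let $q\le p\le p_1$ be finite variable exponents and let $a\ge0$ be a measurable function. Then \eqref{eq:sep} holds with $L=1$ and $r=p$ when $\Psi=(wu)^q$ and either $\Phi=u^p+au^{p_1}$ or $\Phi=u^p\log^a(e+u)$. Example \ref{ex} shows that without \eqref{eq:sep} the equivalence fails even for double phase spaces.

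Finally, for log-H\"older continuous exponents on $[0,1]$, it is proved in \cite[Section 5]{HRS} that the inclusion is DSS if and only if $\inf(p-q)>0$. The authors ask whether this extends to bounded open subsets of $\mathbb R^n$. The answer depends on the set. Call $x_0\in\overline\Omega$ a \emph{thin point} if, for every $N$, we have $|\Omega\cap B(x_0,r)|=O(r^N)$ as $r\to0$.

\begin{mainthm}\label{D}
For a nonempty bounded open set $\Omega\subset\mathbb R^n$ the following are equivalent.
\begin{enumerate}
\item For all log-H\"older continuous exponents $1\le q\le p<\infty$ on $\Omega$, the inclusion $L^{p(\cdot)}(\Omega)\to L^{q(\cdot)}(\Omega)$ is DSS if and only if $\inf(p-q)>0$.
\item $\Omega$ has no thin point.
\end{enumerate}
\end{mainthm}

So the criterion holds on Lipschitz domains. For $n\ge2$ it fails on the cusp $\{(x_1,x'):0<x_1<1,\ |x'|<e^{-1/x_1}\}$.

\subsection{Method}
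The use of averages of dilations goes back to Kalton \cite{K}. The integrable error term, and the way it is handled in Lemma \ref{lem:select}, come from the classical inclusion theorem for Musielak--Orlicz spaces \cite{M}. The main difficulty is to construct a disjoint sequence when \eqref{eq:adm} fails, since neither rearrangement invariance nor the $\Delta_2$-condition is available. We first show that the sets on which $\lambda$ is admissible form an ideal. We then assemble each function of the sequence from many small pieces, choosing $\nu$ anew at every step. The rule for choosing $\nu$ is taken from Blackwell's proof of his approachability theorem \cite{B}.

\section{Preliminaries}

We write $\supp f=\{f\ne0\}$. The modular $\rho_\Phi$ is additive on disjoint functions. For $0\ne f\in L^\Phi$, the function $t\mapsto\rho_\Phi(tf)$ on $(0,\infty)$ is convex, nondecreasing and left-continuous, with limit $0$ at $0$ and limit $\infty$ at $\infty$. It follows that
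\[
\|f\|_\Phi\le1\iff\rho_\Phi(f)\le1,\qquad
\|f\|_\Phi\le\max\{1,\rho_\Phi(f)\},\qquad
\rho_\Phi(f)\ge1\implies\|f\|_\Phi\ge1 .
\]
We use these facts without comment. We also use that a $\sigma$-finite atomless measure takes every value between $0$ and its total mass. This applies to $\varphi\,d\mu$ on $\Omega_c$ whenever $\varphi\ge0$ is measurable and finite-valued.

\begin{lemma}\label{lem:measure}
\textup{(a)} Let $\gamma>0$, and let $\varphi:\Omega\to[0,\infty)$ be measurable with $m\varphi\le\gamma$ and $\int\varphi\,d\mu>2\gamma$. Then $\gamma\le\int_B\varphi\,d\mu\le2\gamma$ for some measurable $B$.

\textup{(b)} Let $H:E\to[0,\infty]$ be measurable, with $\int_{E\setminus F}H\,d\mu=\infty$ for every finite set $F$ of atoms. Then $E$ contains disjoint sets $A_1,A_2,\dots$ with $\int_{A_k}H\,d\mu>1$. If $H$ is finite-valued, these integrals can be taken finite.
\end{lemma}

\begin{proof}
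(a) If $\int_{\Omega_c}\varphi\,d\mu\ge\gamma$, choose $B\subset\Omega_c$ with integral $\gamma$. Otherwise the atoms contribute more than $\gamma$ in total, and each contributes at most $\gamma$. Add them one at a time until the sum first reaches $\gamma$.

(b) If $\int_{E\cap\Omega_c}H\,d\mu<\infty$, then $E$ contains infinitely many atoms and every tail of the series $\sum m(\omega)H(\omega)$ over them diverges. Take consecutive finite blocks of atoms. If $H=\infty$ on a non-null subset of $E\cap\Omega_c$, split that subset into infinitely many non-null sets. In the remaining case $H\,d\mu$ is an infinite, $\sigma$-finite, atomless measure on $E\cap\Omega_c$, and we successively remove sets of mass $2$.
\end{proof}

Given $\nu\in\cN$ and $\lambda,\gamma>0$, define
\begin{equation}\label{eq:H}
\begin{aligned}
I(\omega)&=\{u\ge0:\Phi(\omega,u)<\infty,\ m(\omega)\Phi(\omega,u)\le\gamma\},\\
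H(\omega)&=\sup_{u\in I(\omega)}\big(\Psi_\nu(\omega,u/\lambda)-\Phi_\nu(\omega,u)\big)\in[0,\infty].
\end{aligned}
\end{equation}
Then \eqref{eq:adm} holds at every point with $\eta=\gamma$ and with $H$ in place of $h$. Indeed, if $\Phi(\omega,u)=\infty$, its right side is infinite because $\nu(\{1\})>0$.

\begin{lemma}\label{lem:select}
The function $H$ is measurable. If $\int_AH\,d\mu>1$, there is a measurable $v\ge0$ vanishing outside $A$ such that $\rho_\Psi(v/\lambda)>1$ and, for every $\omega$,
\[
v(\omega)\in I(\omega),\qquad \Phi_\nu(\omega,v(\omega))\le\Psi_\nu(\omega,v(\omega)/\lambda).
\]
\end{lemma}

\begin{proof}
Let $D(\omega,u)$ denote the difference in \eqref{eq:H}, and enumerate the nonnegative rationals as $u_1=0,u_2,\dots$. Let $v_k(\omega)$ be the first maximizer of $D(\omega,\cdot)$ in $\{u_1,\dots,u_k\}\cap I(\omega)$. Each $v_k$ is a measurable simple function, and $D(\omega,v_k(\omega))\ge D(\omega,0)=0$. The set $I(\omega)$ is an interval containing $0$ on which $D(\omega,\cdot)$ is left-continuous. Hence $D(\omega,v_k(\omega))\uparrow H(\omega)$, and $H$ is measurable. By monotone convergence, $\int_AD(\omega,v_k(\omega))\,d\mu>1$ for some $k$. Since $D(\omega,u)\le\Psi(\omega,u/\lambda)$, we may take $v=v_k\chi_A$.
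\end{proof}

\section{The upper bound in Theorem \ref{A}}

\begin{prop}\label{prop:upper}
If $\lambda$ is admissible on $\Omega$, then $\lim_nb_n(J)\le\lambda$.
\end{prop}

\begin{proof}
Let $\nu,h,\eta,F$ be as in Definition \ref{def:adm}, and fix $0<\eps<1$. Put
\[
\nu_0=\nu(\{1\}),\qquad \gamma=\min\{\eta,\eps,\nu_0/2\},\qquad \sigma=\eps\nu_0\gamma/2 .
\]
Consider $n\ge|F|+(\|h\|_1+2)/\sigma$ disjoint nonzero functions in $L^\Phi$. It suffices to find $g$ in their span with
\begin{equation}\label{eq:goal}
\|g\|_\Phi\ge1,\qquad\|g\|_\Psi\le(1+\eps)^2\lambda .
\end{equation}

Discard the functions whose support meets $F$, and those on whose support $h$ has integral greater than $\sigma$. At least $2/\sigma$ functions remain. Rescale each remaining function $f$ so that
\[
\max\{t>0:\rho_\Phi(tf)\le\gamma\}=1 .
\]
Then $m(\omega)\Phi(\omega,|f(\omega)|)\le\gamma\le\eta$. Integrating \eqref{eq:adm} over $\supp f$ gives
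\begin{equation}\label{eq:int}
\int\rho_\Psi(tf/\lambda)\,d\nu(t)\le S_f+\sigma,\qquad\text{where }\ S_f=\int\rho_\Phi(tf)\,d\nu(t)\le\gamma .
\end{equation}

\emph{Case 1: $\rho_\Phi(f)<\gamma$ for some remaining $f$.} A convex function is continuous in the interior of the interval where it is finite. The normalization therefore forces $\rho_\Phi(tf)=\infty$ for all $t>1$, so $\|f\|_\Phi\ge1$. By \eqref{eq:int}, $\nu_0\rho_\Psi(f/\lambda)\le\gamma+\sigma\le\nu_0$, so $\|f\|_\Psi\le\lambda$. Thus $g=f$ satisfies \eqref{eq:goal}.

\emph{Case 2: $\rho_\Phi(f)=\gamma$ for every remaining $f$.} Then $S_f\ge\nu_0\gamma=2\sigma/\eps$, and \eqref{eq:int} yields
\[
\int\big(\rho_\Psi(tf/\lambda)+\sigma\big)\,d\nu(t)\le S_f+2\sigma\le(1+\eps)\int\rho_\Phi(tf)\,d\nu(t).
\]
Hence there is $t_f\in(0,1]$ with
\[
\rho_\Psi(t_ff/\lambda)+\sigma\le(1+\eps)\rho_\Phi(t_ff).
\]
In particular $\sigma/2\le\rho_\Phi(t_ff)\le\eps$. There are at least $2/\sigma$ of the functions $t_ff$, so some sum $g$ of them satisfies $1\le\rho_\Phi(g)\le1+\eps$. By additivity, $\rho_\Psi(g/\lambda)\le(1+\eps)^2$. This gives \eqref{eq:goal}.
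\end{proof}

\section{The lower bound in Theorem \ref{A}}

\begin{prop}\label{prop:lower}
If $\lambda>0$ is not admissible on $\Omega$, then $b_\infty(J)\ge\lambda$.
\end{prop}

Replacing $\Psi(\omega,u)$ by $\Psi(\omega,u/\lambda)$, we may assume in the proof that $\lambda=1$. Call a measurable set \emph{small} if $1$ is admissible on it, and \emph{large} otherwise. Subsets of small sets are small, and $\Omega$ is large.

\begin{lemma}\label{lem:ideal}
The union of two small sets is small.
\end{lemma}

\begin{proof}
Let $(\nu,h,\eta,F)$ and $(\nu',h',\eta',F')$ be data for $E$ and $E'$. Let $\nu''\in\cN$ be the image of $\nu\otimes\nu'$ under $(t,t')\mapsto tt'$. If $m(\omega)\Phi(\omega,u)\le\eta$, the same holds with $t'u$ in place of $u$ for all $t'\le1$. Applying \eqref{eq:adm} at $t'u$ and integrating with respect to $\nu'$ gives
\[
\Psi_{\nu''}(\omega,u)\le\Phi_{\nu''}(\omega,u)+h(\omega)
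\]
for a.e.\ $\omega\in E\setminus F$ and all such $u$. The symmetric argument applies on $E'\setminus F'$. So $(\nu'',h+h',\min\{\eta,\eta'\},F\cup F')$ are data for $E\cup E'$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $E$ be large, $\nu\in\cN$ and $\gamma>0$. There is $g\ge0$ supported in $E$ such that $E\setminus\supp g$ is large, $\rho_\Phi(g)\le2\gamma$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_\Psi(g)\ge1$;
\item[(b)] $\rho_\Psi(g)<1$, \ $\rho_\Phi(g)\ge\gamma$, \ and \ $\int\rho_\Phi(tg)\,d\nu(t)\le\int\rho_\Psi(tg)\,d\nu(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $H$ by \eqref{eq:H} with $\lambda=1$. Since $E$ is large, $\int_{E\setminus F}H\,d\mu=\infty$ for every finite set $F$ of atoms. By Lemma \ref{lem:measure}(b) there are disjoint $A_1,A_2\subset E$ with $\int_{A_i}H\,d\mu>1$. We have $E=(E\setminus A_1)\cup(E\setminus A_2)$. By Lemma \ref{lem:ideal}, $E\setminus A$ is large for $A=A_1$ or for $A=A_2$. Let $v$ be given by Lemma \ref{lem:select} for this set $A$.

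If $\rho_\Phi(v)\le2\gamma$, take $g=v$; then (a) holds. Otherwise, Lemma \ref{lem:measure}(a) applied to $\varphi(\omega)=\Phi(\omega,v(\omega))$ gives a set $B$ such that $g=v\chi_B$ satisfies $\gamma\le\rho_\Phi(g)\le2\gamma$. Integrating the pointwise inequality of Lemma \ref{lem:select} over $B$ gives the last inequality in (b). So (a) or (b) holds. In all cases $E\setminus\supp g\supset E\setminus A$ is large.
\end{proof}

Alternative (b) compares the two modulars only on average over $t$. The next lemma gives a comparison at each point of a prescribed finite set.

\begin{lemma}\label{lem:block}
Let $E$ be large, let $T\subset(0,1]$ be finite with $1\in T$, and let $0<\eps<1$. There is $f\ge0$ supported in $E$ such that $E\setminus\supp f$ is large and
\[
\rho_\Psi(f)\ge1,\qquad\rho_\Phi(f)\le4,\qquad\rho_\Phi(tf)\le\rho_\Psi(tf)+3\eps\quad(t\in T).
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge256|T|\eps^{-4}$ and put $\gamma=2/N$, so that $2\gamma\le\eps$. We work in the Euclidean space $\mathbb R^T$ and write $x^+$ for the coordinatewise positive part of $x$. Starting from $x_0=0$ and $G_0=0$, we construct vectors $x_k\in\mathbb R^T$ and disjoint functions $g_k$ supported in $E$, for $1\le k\le N$. We write $G_k=g_1+\dots+g_k$ and keep $E\setminus\supp G_k$ large.

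At step $k$, choose a probability vector $\pi$ on $T$ of which $x_{k-1}^+$ is a nonnegative multiple. (If $x_{k-1}^+=0$, any $\pi$ will do.) Apply Lemma \ref{lem:step} to the set $E\setminus\supp G_{k-1}$, the number $\gamma$ and the measure
\[
\nu=\frac{\pi+\eps\delta_1}{1+\eps}\in\cN ,
\]
and call the resulting function $g_k$. If alternative (a) holds, then $f=g_k$ proves the lemma, because $\rho_\Phi(g_k)\le\eps$. We may therefore assume that (b) holds at every step.

Define $y_k,z_k\in\mathbb R^T$ by
\[
y_k(t)=\rho_\Phi(tg_k)+\eps\rho_\Phi(g_k),\qquad z_k(t)=\rho_\Psi(tg_k)+\eps\rho_\Psi(g_k).
\]
By (b), $0<\langle\pi,y_k\rangle\le\langle\pi,z_k\rangle<\infty$. Put
\[
c_k=\frac{\langle\pi,y_k\rangle}{\langle\pi,z_k\rangle}\in(0,1],\qquad e_k=y_k-c_kz_k,\qquad x_k=x_{k-1}+e_k .
\]
Then $\langle x_{k-1}^+,e_k\rangle=0$. Moreover,
\[
0\le y_k(t)\le4\gamma,\qquad 0\le z_k(t)\le2\rho_\Psi(g_k)\le\frac2\eps\langle\pi,z_k\rangle .
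\]
It follows that $0\le c_kz_k(t)\le8\gamma/\eps$, and hence $|e_k(t)|\le8\gamma/\eps$. Since $x_k\le x_{k-1}^++e_k$ coordinatewise,
\[
\|x_k^+\|_2^2\le\|x_{k-1}^++e_k\|_2^2=\|x_{k-1}^+\|_2^2+\|e_k\|_2^2 .
\]
By induction, for all $k\le N$,
\[
\|x_k^+\|_2^2\le N|T|\,\frac{64\gamma^2}{\eps^2}=\frac{256|T|}{N\eps^2}\le\eps^2 .
\]
As $c_i\le1$, we get $\sum_{i\le k}(y_i(t)-z_i(t))\le x_k(t)\le\eps$. By disjointness this says that
\begin{equation}\label{eq:partial}
\rho_\Phi(tG_k)+\eps\rho_\Phi(G_k)\le\rho_\Psi(tG_k)+\eps\rho_\Psi(G_k)+\eps\qquad(t\in T,\ k\le N).
\end{equation}

Now $\rho_\Phi(G_N)\ge N\gamma=2$, so \eqref{eq:partial} with $t=1$ gives $\rho_\Psi(G_N)\ge1$. Let $k$ be the first index with $\rho_\Psi(G_k)\ge1$, and put $f=G_k$. Since $\rho_\Psi(g_k)<1$, we have $\rho_\Psi(f)<2$. Hence \eqref{eq:partial} gives $\rho_\Phi(tf)\le\rho_\Psi(tf)+3\eps$ for $t\in T$. Finally, $\rho_\Phi(f)\le2\gamma N=4$.
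\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $r,\eps\in(0,1)$ and put $\eps_k=2^{-k}\eps$ for $k\ge1$. Choose $j_k\in\mathbb N$ with $4r^{j_k}\le3\eps_k$, and let $T_k=\{1,r,\dots,r^{j_k}\}$. Apply Lemma \ref{lem:block} successively with the parameters $T_k,\eps_k$, each time in the large set left by the previous step. This produces disjoint functions $f_k\in L^\Phi$ with $\|f_k\|_\Psi\ge1$.

We claim that
\begin{equation}\label{eq:all}
\rho_\Phi(raf_k)\le\rho_\Psi(af_k)+3\eps_k\qquad(0\le a\le1).
\end{equation}
If $a<r^{j_k}$, the left side is at most $4a\le3\eps_k$ by convexity. Otherwise some $t\in T_k$ satisfies $ra\le t\le a$, and \eqref{eq:all} follows from Lemma \ref{lem:block} by monotonicity.

Let $f=\sum a_kf_k$ be a finite linear combination with $\|f\|_\Psi\le1$. Then $|a_k|\le1$ for all $k$, and summing \eqref{eq:all} gives $\rho_\Phi(rf)\le\rho_\Psi(f)+3\eps\le1+3\eps$. So $\|f\|_\Phi\le(1+3\eps)/r$. Therefore $b_\infty(J)\ge r/(1+3\eps)$. Let $r\to1$ and $\eps\to0$.
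\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{prop:lower}, every $\lambda>b_\infty(J)$ is admissible on $\Omega$. Together with Proposition \ref{prop:upper}, this gives
\[
\kappa\le b_\infty(J)\le\lim_nb_n(J)\le\kappa ,
\]
and also the equivalence of (1)--(3).

Strictly singular operators are DSS. It remains to prove the converse when $\mu$ is purely atomic. For lattices with a disjoint Schauder basis this is \cite[Proposition 1]{H}; we give an argument that also covers nonseparable spaces. We may assume $\Omega=\mathbb N$. Let $J$ be DSS.

First, $\|x\chi_{(n,\infty)}\|_\Psi\to0$ for every $x\in L^\Phi$. Otherwise there is $c>0$ with $\rho_\Psi(x\chi_{(n,\infty)}/c)>1$ for all $n$, and hence there are disjoint finite intervals $I_k$ with $\|x\chi_{I_k}\|_\Psi\ge c$. Every finite sum $f=\sum a_kx\chi_{I_k}$ then satisfies
\[
\|f\|_\Psi\ge c\max_k|a_k|\ge c\,\|f\|_\Phi/\|x\|_\Phi ,
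\]
which contradicts the DSS property.

Now suppose that $\|z\|_\Phi\le C\|z\|_\Psi$ on an infinite-dimensional subspace $Z\subset L^\Phi$. Choose inductively $0=n_0<n_1<\dots$ and $z_k\in Z$ vanishing on $\{1,\dots,n_{k-1}\}$, with $\|z_k\|_\Psi=1$ and $\|z_k\chi_{(n_k,\infty)}\|_\Psi\le2^{-k-1}$. Put $I_k=(n_{k-1},n_k]$ and $y_k=z_k\chi_{I_k}$, so that $\|y_k\|_\Psi\ge1/2$. For a finite sum $y=\sum a_ky_k$ and any signs $\xi_k$,
\[
\Big\|\sum\xi_ka_kz_k\Big\|_\Psi\le\|y\|_\Psi+\tfrac12\max_k|a_k|\le2\|y\|_\Psi .
\]
The function $y$ is the average over all signs of $(\sum_j\xi_j\chi_{I_j})(\sum_k\xi_ka_kz_k)$. Hence $\|y\|_\Phi\le2C\|y\|_\Psi$, which again contradicts the DSS property.
\end{proof}

\section{Comparison with almost compactness}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\Psi(\omega,u/\lambda)\le\Phi(\omega,u)+h(\omega)$ with $0\le h\in L^1$. If $\|f\|_\Phi\le1$, then $\|f\chi_A\|_\Psi\le\lambda(1+\int_Ah\,d\mu)$ for every measurable $A$. By dominated convergence, $\alpha(J)\le\lambda$. Thus $\beta(J)\le\alpha(J)\le\kappa_1$.

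Let $0<\lambda<\kappa_1$. The function $H$ of \eqref{eq:H} with $\nu=\delta_1$ is not integrable; here $\gamma$ is irrelevant, since $m=0$. Lemmas \ref{lem:measure}(b) and \ref{lem:select} give disjoint functions $v_k\ge0$ with $\rho_\Psi(v_k/\lambda)>1$ such that $\Phi(\omega,v_k(\omega))$ is finite and
\begin{equation}\label{eq:cross}
\Phi(\omega,v_k(\omega))\le\Psi(\omega,v_k(\omega)/\lambda).
\end{equation}
If $\rho_\Phi(v_k)>1$, restrict $v_k$ to a smaller set so that $\rho_\Phi(v_k)=1$. By \eqref{eq:cross} we still have $\rho_\Psi(v_k/\lambda)\ge1$. So $\|v_k\|_\Phi\le1$ and $\|v_k\|_\Psi\ge\lambda$ for all $k$. This proves $\beta(J)\ge\kappa_1$.

Now assume \eqref{eq:sep}. For $0\le t\le1$, by \eqref{eq:cross} and convexity,
\[
\Phi(\omega,tv_k)\le Lt^{r(\omega)}\Psi(\omega,v_k/\lambda)\le L^2\Psi(\omega,tv_k/\lambda)\le\Psi(\omega,L^2tv_k/\lambda).
\]
If $f=\sum a_kv_k$ is a finite sum with $\|f\|_\Psi\le\lambda/L^2$, then all $|a_k|\le1$. Therefore $\rho_\Phi(f)\le\rho_\Psi(L^2f/\lambda)\le1$. Hence $b_\infty(J)\ge\lambda/L^2$, and so $\kappa_1\le L^2b_\infty(J)$.
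\end{proof}

\begin{ex}\label{ex}
On $(0,1)$ let $\Phi(x,u)=u+x^2u^3$ and $\Psi(x,u)=xu^2$. With $v=xu$,
\[
\Psi(x,u/\lambda)-\Phi(x,u)=x^{-1}(\lambda^{-2}v^2-v-v^3).
\]
The supremum over $u$ is $0$ if $\lambda^2\ge1/2$, and is a positive multiple of $1/x$ otherwise. So $\alpha(J)=2^{-1/2}$.

On the other hand, given $0<\lambda<1$, put $t=\lambda^4$ and let $\nu$ be proportional to $\delta_1+t^{-2}\delta_t$. Then \eqref{eq:adm} with $h=0$ reads
\[
2\lambda^{-2}v^2\le(1+t^{-1})v+(1+t)v^3 .
\]
This holds because $t^{-1}v+v^3\ge2t^{-1/2}v^2$. So $J$ is uniformly DSS but not $L$-weakly compact. In particular, the averaging in Definition \ref{def:adm} cannot be omitted.
\end{ex}

\section{Variable exponents}

In this section $\Phi$ and $\Psi$ are given by \eqref{eq:var}. We set $M^0=1$ for all $M\in[0,\infty)$. Then, for $x\ge0$, $M\in[0,\infty)$ and $a\in[1,\infty]$,
\begin{equation}\label{eq:root}
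x^a\le M\iff x\le M^{1/a}.
\end{equation}
Consequently, if $a,b,c\in[1,\infty]$ and $1/c=1/a+1/b$, then
\begin{equation}\label{eq:young}
(xy)^c\le x^a+y^b\qquad(x,y\ge0).
\end{equation}
Indeed, if $M=x^a+y^b$ is finite, then $xy\le M^{1/a}M^{1/b}=M^{1/c}$.

We record two consequences of the boundedness of $J$. First, testing on the indicator of an atom shows that $wm^d\le\|J\|$ at every atom.

Second, $d\ge0$ a.e.\ on $\Omega_c$, so that $\Omega_c\subset P$ up to a null set. Otherwise there are constants $1\le r_1<r_2<\infty$ and $c>0$, and a non-null set $B\subset\Omega_c$, on which $p\le r_1$, $q\ge r_2$ and $w\ge c$. For $A\subset B$ with $0<\mu(A)<1$ we then have $\|\chi_A\|_\Phi\le\mu(A)^{1/r_1}$ and $\|\chi_A\|_\Psi\ge c\mu(A)^{1/r_2}$. Letting $\mu(A)\to0$ contradicts boundedness.

\begin{lemma}\label{lem:var}
Let $\lambda>0$ and $n\in\mathbb N\cup\{\infty\}$. Then $b_n(J)\ge\lambda$ in each of the following cases.
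\begin{enumerate}
\item[(a)] $(w/\lambda)^s$ does not vanish a.e.\ on $\Omega_c\cap\{d=0\}$.
\item[(b)] There are $n$ disjoint sets $E_k\subset\{d>0\}$ with $1\le\int_{E_k}(w/\lambda)^s\,d\mu<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $p=q$ and $w>\lambda$ on a non-null subset of $\Omega_c$. Every $f$ supported there satisfies $\|f\|_\Psi\ge\lambda\|f\|_\Phi$.

In case (b) put $f_k=(w/\lambda)^{s/p}\chi_{E_k}$. Since $1+s/p=s/q$, a finite sum $f=\sum a_kf_k$ satisfies
\[
\rho_\Phi(f)=\sum_k\int_{E_k}|a_k|^p(w/\lambda)^s\,d\mu,\qquad
\rho_\Psi(f/\lambda)=\sum_k\int_{E_k}|a_k|^q(w/\lambda)^s\,d\mu .
\]
In particular $f_k\in L^\Phi$. If $\rho_\Psi(f/\lambda)\le1$, then all $|a_k|\le1$. Hence $|a_k|^p\le|a_k|^q$ on $E_k$, and $\rho_\Phi(f)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) \emph{Upper bound.} Let $\lambda>\max\{\theta,\tau\}$. By Theorem \ref{A} it suffices to show that $\lambda$ is admissible on $\Omega$. We take $\nu=\delta_1$ and $h=(w/\lambda)^s\chi_P\in L^1$. On $P$, \eqref{eq:young} gives
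\begin{equation}\label{eq:onP}
(wu/\lambda)^q\le u^p+(w/\lambda)^s\qquad(u\ge0).
\end{equation}
It remains to treat the atoms with $d\le0$. Since $\lambda>\tau$, there are $\eps>0$ and a finite set $F$ of atoms such that $wm^d\le\lambda$ at every atom outside $F$ with $-\eps<d\le0$. Choose $\eta\in(0,1]$ with $\|J\|\eta^\eps\le\lambda$. Then $wm^d\eta^{|d|}\le\lambda$ at every atom outside $F$ with $d\le0$. At such an atom, suppose that $M=u^p$ satisfies $mM\le\eta$. By \eqref{eq:root},
\[
wu\le wM^{1/p}=wM^{|d|}M^{1/q}\le wm^d\eta^{|d|}M^{1/q}\le\lambda M^{1/q}.
\]
So $(wu/\lambda)^q\le M=u^p$, as required.

\emph{The bound $b_\infty(J)\ge\theta$.} Let $0<\lambda<\theta$, so that $\int_P(w/\lambda)^s\,d\mu=\infty$. If Lemma \ref{lem:var}(a) does not apply, the integral over $\{d>0\}$ is infinite. The integrand is finite there, so removing finitely many atoms leaves the integral infinite. Lemma \ref{lem:measure}(b) then provides the sets needed in Lemma \ref{lem:var}(b) with $n=\infty$. In both cases $b_\infty(J)\ge\lambda$.

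\emph{The bound $b_\infty(J)\ge\tau$.} Let $0<\lambda<\tau$ and $r,\eps\in(0,1)$. Choose distinct atoms $\omega_k$ with $0\ge d_k\to0$ and $w_km_k^{d_k}\ge\lambda$, where the subscript denotes evaluation at $\omega_k$. Passing to a subsequence, assume that $\sum_kr^{1/|d_k|}\le\eps$. Let $f=\sum a_km_k^{-1/p_k}\chi_{\{\omega_k\}}$ be a finite sum with $\|f\|_\Psi\le\lambda$. Then
\[
\sum_k|a_k|^{q_k}\le\sum_k\big(w_km_k^{d_k}|a_k|/\lambda\big)^{q_k}=\rho_\Psi(f/\lambda)\le1 .
\]
Since $1/p_k=1/q_k+|d_k|$, \eqref{eq:young} gives
\[
\rho_\Phi(rf)=\sum_k(r|a_k|)^{p_k}\le\sum_k\big(|a_k|^{q_k}+r^{1/|d_k|}\big)\le1+\eps .
\]
So $b_\infty(J)\ge\lambda r/(1+\eps)$. Let $r\to1$, $\eps\to0$ and $\lambda\to\tau$.

\smallskip
(2) Here $\tau=0$ and $P=\Omega$ up to a null set. Inequality \eqref{eq:onP} holds for every $\lambda>0$ and shows that $\kappa_1\le\theta$. By part (1) and Theorem \ref{C},
\[
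\theta=b_\infty(J)\le\beta(J)=\alpha(J)=\kappa_1\le\theta .
\]

If $0<\lambda<\lambda_n$, then $\int(w/\lambda)^s\,d\mu>n$. Either Lemma \ref{lem:var}(a) applies, or $\{d>0\}$ contains $n$ disjoint sets on each of which $(w/\lambda)^s$ has integral $1$. So $b_n(J)\ge\lambda$.

If $\lambda>\lambda_n$, then among any $n$ disjoint functions of norm $1$ in $L^\Phi$ there is one, say $f$, with $\int_{\supp f}(w/\lambda)^s\,d\mu\le1$. By \eqref{eq:onP}, $\rho_\Psi(f/\lambda)\le2$. So $b_n(J)\le2\lambda$.

\smallskip
(3) The function $S(y)=1/d^*(\mu(\Omega)-y)$ on $(0,\mu(\Omega))$ is finite, nonincreasing and equimeasurable with $s$. We must show that $\theta$ equals $\ell=\limsup_{y\to0^+}y^{1/S(y)}$. Both numbers lie in $[0,1]$.

If $\theta<\lambda<1$, then for small $y$,
\[
y\lambda^{-S(y)}\le\int_0^y\lambda^{-S(z)}\,dz\le1 .
\]
So $\ell\le\lambda$, and therefore $\ell\le\theta$.

If $\ell<\lambda<1$, then $\lambda^{-S(y)}\le1/y$ for small $y$. Hence $\lambda^{-cS}$ is integrable for every $c\in(0,1)$, and $\theta\le\lambda^c$. Letting $c\to1$ and $\lambda\to\ell$ gives $\theta\le\ell$.
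\end{proof}

\section{Log-H\"older exponents}

Put $\phi(r)=1/\log(e+1/r)$ for $r>0$, and $\phi(0)=0$. A function $g$ on $\Omega\subset\mathbb R^n$ is log-H\"older continuous if $|g(x)-g(y)|\le C\phi(|x-y|)$ for some constant $C$ and all $x,y\in\Omega$. Such a function is bounded, since $\phi\le1$.

\begin{proof}[Proof of Theorem \ref{D}]
A point $x_0\in\overline\Omega$ is thin if and only if
\begin{equation}\label{eq:thin}
\int_\Omega|x-x_0|^{-N}\,dx<\infty\qquad\text{for all }N>0 .
\end{equation}
One direction is Chebyshev's inequality, and the other follows by summing over dyadic annuli. By Theorem \ref{B}, the inclusion is DSS if and only if $\int_\Omega a^s\,dx<\infty$ for all $a>1$, where $s=pq/(p-q)$.

(2)$\Rightarrow$(1). If $\inf(p-q)>0$, then $s$ is bounded and the inclusion is DSS. Suppose that $\inf(p-q)=0$. Choose $x_k\in\Omega$ with $(p-q)(x_k)\to0$ and $x_k\to x_0\in\overline\Omega$. Passing to the limit in the log-H\"older condition gives $(p-q)(x)\le C\phi(|x-x_0|)$ for some $C>0$. Hence $s(x)\ge C^{-1}\log(1/|x-x_0|)$, and so
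\[
(e^{CN})^{s(x)}\ge|x-x_0|^{-N}.
\]
Since \eqref{eq:thin} fails, the inclusion is not DSS.

(1)$\Rightarrow$(2). Suppose that $x_0$ is thin, and put $q=1$ and $p(x)=1+\phi(|x-x_0|)$. The function $\phi$ is increasing. The function $\phi(r)/r$ is decreasing, because $r\log(e+1/r)$ has derivative $\log(e+1/r)-1/(er+1)>0$. So $\phi$ is subadditive, and $|p(x)-p(y)|\le\phi(|x-y|)$. Thus $p$ is log-H\"older continuous, and $\inf(p-q)=0$. However, $s(x)\le2\log(e+1/|x-x_0|)$, so for $a>1$,
\[
a^{s(x)}\le(e+1/|x-x_0|)^{2\log a}.
\]
This is integrable by \eqref{eq:thin}. Hence the inclusion is DSS, and (1) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} D. Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. \textbf{2017}, Springer, 2011.

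\bibitem{EGN} D. E. Edmunds, A. Gogatishvili and A. Nekvinda, \emph{Almost-compact and compact embeddings of variable exponent spaces}, Studia Math. \textbf{268} (2023), 187--211.

\bibitem{FHR} J. Flores, F. L. Hern\'andez and Y. Raynaud, \emph{Super strictly singular and cosingular operators and related classes}, J. Operator Theory \textbf{67} (2012), 121--152.

\bibitem{GHR} A. Garc\'ia del Amo, F. L. Hern\'andez and C. Ruiz, \emph{Disjointly strictly singular operators and interpolation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 1011--1026.

\bibitem{H} F. L. Hern\'andez, \emph{Disjointly strictly-singular operators in Banach lattices}, Acta Univ. Carolin. Math. Phys. \textbf{31} (1990), no. 2, 35--40.

\bibitem{HR} F. L. Hern\'andez and B. Rodr\'iguez-Salinas, \emph{On $\ell^p$-complemented copies in Orlicz spaces II}, Israel J. Math. \textbf{68} (1989), 27--55.

\bibitem{HRS} F. L. Hern\'andez, C. Ruiz and M. Sanchiz, \emph{Disjointly strictly singular inclusions between variable Lebesgue spaces}, arXiv:2406.14175. Published as \emph{Disjointly strictly singular and $L$-weakly compact inclusions between variable Lebesgue spaces}, J. Math. Anal. Appl. \textbf{550} (2025), 129634. Section numbers refer to the arXiv version.

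\bibitem{K} N. J. Kalton, \emph{Orlicz sequence spaces without local convexity}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 253--277.

\bibitem{LN} J. Lang and A. Nekvinda, \emph{Embeddings between sequence variable Lebesgue spaces, strict and finitely strict singularity}, arXiv:2304.12416.

\bibitem{M} J. Musielak, \emph{Orlicz spaces and modular spaces}, Lecture Notes in Math. \textbf{1034}, Springer, 1983.

\bibitem{S} M. Sanchiz, \emph{A note on the strict singularity of the inclusion between Nakano sequence spaces}, arXiv:2512.16633.

\end{thebibliography}

\end{document}
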